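\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Hess}{Hess}

\title{New 2nd Order Superintegrable Systems in 3 Dimensions\\ and the Classification of Potentials with Curved Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the known hierarchy of 2nd order superintegrable systems in 3 dimensions is incomplete. We find two new 3-body systems on a line, a rational one on flat space and a hyperbolic one on the complex 3-sphere. Each has 6 functionally linearly independent symmetries, yet its potential has only 2 parameters, cannot be extended, and is built from the roots of a cubic equation. Both come from a general theorem: the Kepler problem stays maximally superintegrable, with rational integrals, when its center is replaced by an arbitrary null curve. We then classify the strongly superintegrable systems on complex 3-spaces of constant curvature whose potential is singular along a curved surface, with no assumption on the number of parameters or on functional linear independence. Apart from Coulomb systems there are exactly these two. Finally, we give 2nd order maximally superintegrable systems on Riemannian 3-manifolds that are not conformally flat, one of them complete.
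\end{abstract}

\section{Introduction}

Second order superintegrable systems in 3 dimensions are customarily sorted by the number of parameters in the potential. On complex conformally flat spaces the systems with 4 parameters are all known \cite{CK,KKM2007b}, and they are limits of the generic system on the 3-sphere \cite{CKP}. Those with 3 parameters have a structure theory \cite{KKM2007a}, and many arise as limits of a Coulomb system on the sphere \cite{EM}. Berntson, Kalnins and Miller \cite{BKM} began the classification of systems with 2 parameters and functionally linearly dependent symmetries. Their aim, and that of the whole program, is a list of all 2nd order superintegrable systems in 3 dimensions.

Two questions bear on what such a list must look like. The first concerns systems with functionally linearly independent symmetries and fewer than 3 parameters. Are there any, other than restrictions of the families above? The methods of \cite{KKM2005,KKM2007a,KSV} do not apply, because they need the gradient of the potential to be arbitrary at a point. The second question is whether conformal flatness is a real restriction. Examples without it are known in dimension 4 \cite{KKM2013}, but the 3-dimensional theory assumes it throughout; see the survey \cite[Section~3.2]{BMMT}. We answer both questions in the affirmative. We also develop a method of classification, based on the singularities of the potential, for which the number of parameters is irrelevant.

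We first fix the terminology. Let $\cH=g^{ij}p_ip_j+V$. A function $K^{ij}p_ip_j+W$ is a 2nd order symmetry if and only if $K$ is a Killing tensor and $\dd W=K\,\dd V$. Locally $W$ exists when the Bertrand--Darboux equations
\begin{equation}\label{BD}
\dd(K\,\dd V)=0
\end{equation}
hold, and then we call $K$ and $V$ \emph{compatible}. We write $\cK(V)$ for the space of compatible Killing tensors modulo the metric, and we ignore additive constants in $V$ and $W$. The system is \emph{superintegrable} if it has 5 functionally independent 2nd order symmetries, $\cH$ among them. It is \emph{strongly superintegrable} if their quadratic parts can be taken functionally independent, as in \cite{KKM2007b}. In either case $\dim\cK(V)\ge4$. Symmetries are \emph{functionally linearly independent} (FLI) if their Killing tensors are linearly independent at a generic point.

Section~\ref{s2} presents the new systems. In Section~\ref{s3} we state the classification theorem, solve the Kepler problem centered on a null curve, and show that a curved singular surface is null. Sections~\ref{s4} and~\ref{s5} determine the possible null surfaces, and the potentials that go with the new ones, in Euclidean space and on the sphere. Section~\ref{s6} treats light cones, and Section~\ref{s7} says what remains open.

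\section{Examples}\label{s2}

\subsection{Two 3-body systems on the line}

In the following sums $\{i,j,k\}=\{1,2,3\}$, and $p_i$ is conjugate to $y_i$:
\begin{gather}
\cH=\sum_{k=1}^3\frac{p_ip_j+c_k}{(y_k-y_i)(y_k-y_j)},\label{rat}\\
\cH=\sum_{k=1}^3\coth(y_k-y_i)\coth(y_k-y_j)\,\big[\cosh^2(y_i-y_j)\,p_ip_j+c_k\big].\label{hyp}
\end{gather}
Adding the same number to $c_1$, $c_2$, $c_3$ changes either Hamiltonian by a constant, so there are 2 essential parameters. The total momentum $p_1+p_2+p_3$ is conserved. For real $y_i$ the metrics are Lorentzian.

\begin{Theorem}\label{new}
The metric of \eqref{rat} is flat and that of \eqref{hyp} has constant nonzero curvature. Suppose that the $c_k$ are not all equal. Then for each of the two systems:
\begin{enumerate}\itemsep=0pt
\item[$1)$] there are exactly $6$ linearly independent $2$nd order symmetries, and their Killing tensors do not depend on the $c_k$;
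\item[$2)$] these symmetries are FLI, and the system is strongly superintegrable;
\item[$3)$] every potential compatible with a $4$-dimensional subspace of $\cK(V)$ belongs to the same $2$-parameter family.
\end{enumerate}
\end{Theorem}

The proof, with explicit symmetries, is in Sections~\ref{s4} and~\ref{s5}. By part 3), neither system is a restriction of a larger family, whichever 5 symmetries are kept. For 3-parameter potentials, 6 FLI symmetries force a fourth parameter \cite{KKM2007a}. We see that no such extension theorem holds for 2 parameters.

\begin{Remark}
These systems are also not B\^ocher limits of the generic system or of the Coulomb system of \cite{EM}. The potentials of those two, in pentaspherical coordinates, satisfy equations of degree at most 2 whose coefficients are homogeneous polynomials of bounded degree. This property survives conformal transformations and limits. The coefficients of $c_1$, $c_2$, $c_3$ above will be seen to be the three branches of an algebraic function of degree 3.
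\end{Remark}

\subsection{Systems that are not conformally flat}

Let $G$ be the free Hamiltonian on the sphere $s_1^2+s_2^2+s_3^2=1$, and consider
\begin{gather}
\cH=p_1^2+p_2^2+\Big(\frac4{r_1^2}+\frac1{r_2^2}\Big)p_\theta^2+\alpha\big(r_1^2+4r_2^2\big),\label{nc1}\\
\cH=G+\Big(\frac1{s_1^2}+\frac4{s_2^2}+\frac1{s_3^2}\Big)p_\theta^2.\label{nc2}
\end{gather}
These are Eisenhart lifts, like the systems of \cite{CHR}. We obtain their symmetries by reduction, a device used for higher order symmetries in \cite{RTW}. The point is that the ratio $4:1$ produces a \emph{quadratic} symmetry that depends on $\theta$.

\begin{Theorem}\label{ncf}
The Riemannian systems \eqref{nc1} and \eqref{nc2} are superintegrable and are not conformally flat. In particular they are not St\"ackel equivalent to any system of constant curvature. Another real form of \eqref{nc2} is a complete analytic Riemannian metric on $\mathbb R^3$ with the same properties.
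\end{Theorem}

\begin{proof}
On $\mathbb R^4=\C^2$ take the oscillator $|P_1|^2+|P_2|^2+\alpha\big(|z_1|^2+4|z_2|^2\big)$, with complex positions $z_j$ and momenta $P_j$. From $\dot z_j=2P_j$, $\dot P_1=-2\alpha z_1$, $\dot P_2=-8\alpha z_2$ we see that
\[
Z=P_1(z_1P_2-z_2P_1)+\alpha z_1^2z_2
\]
is conserved. Put $z_j=r_j{\rm e}^{\ii\phi_j}$. Then $Z$ depends on the angles only through a factor ${\rm e}^{\ii\theta}$, where $\theta=2\phi_1+\phi_2$. Reduce at zero momentum by the circle that fixes $\theta$, so that $(p_{\phi_1},p_{\phi_2})=(2,1)p_\theta$. The result is \eqref{nc1}. Its symmetries include $p_\theta$, the two partial energies, $\operatorname{Re}Z$ and $\operatorname{Im}Z$. At $p_\theta=0$ we have $Z={\rm e}^{\ii\theta}\big[p_1(r_1p_2-r_2p_1)+\alpha r_1^2r_2\big]$. The bracket is independent of the partial energies, so these five functions are independent. We may replace $p_\theta$ by its square.

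Next take the geodesic flow on $S^5\subset\C^3$, with $z_j=s_j{\rm e}^{\ii\phi_j}$. The functions $L_j=z_jP_2-z_2P_j$, $j=1,3$, are conserved. Their product depends on the angles through ${\rm e}^{\ii\theta}$, where $\theta=\phi_1+2\phi_2+\phi_3$. Reduction by the 2-torus that fixes $\theta$ gives \eqref{nc2}, with symmetries $\cH$, $|L_1|^2$, $|L_3|^2$, $p_\theta$, $\operatorname{Re}(L_1L_3)$. At $p_\theta=0$ the first three become $G$ and the squares of two components of angular momentum. Only the last depends on $\theta$. So the five are independent.

Both metrics have the form $g_2+\dd\theta^2/U$, and are conformal to the product $Ug_2+\dd\theta^2$. The Cotton tensor of such a product vanishes only if $Ug_2$ has constant Gaussian curvature. Near a wall where $U\sim a/s^2$, with $s$ the distance to the wall, this curvature tends to $-1/a$. Both $a=1$ and $a=4$ occur, so it is not constant.

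In the complex coordinates $(z_1,\bar z_2,z_3)$ the 2-torus contains the Hopf circle. Thus \eqref{nc2} is the quotient of $\C P^2$ by a circle conjugate to ${\rm SO}(2)\subset{\rm SO}(3)\subset{\rm SU}(3)$. The symmetries found are circle-invariant quadratic polynomials in the momentum map of ${\rm SU}(3)$. The quotient of the complex hyperbolic plane by ${\rm SO}_0(1,1)\subset{\rm SU}(2,1)$ has the same complexification, so it too is superintegrable and not conformally flat. This group consists of the translations along a geodesic. It acts freely and properly, and the quotient is complete and diffeomorphic to $\mathbb R^3$.
\end{proof}

\section{Some theory}\label{s3}

From now on everything is holomorphic, and $M$ is complex Euclidean 3-space or the complex unit 3-sphere. We realize $M$ in $\C^4$ as the hyperplane $x_4=1$ or the quadric $x\cdot x=1$, and identify vectors with covectors. Every Killing tensor is a quadratic form in the bivector $L=x\wedge p$, and these tensors form a space of dimension 20 \cite{Th}. A \emph{plane} is a totally geodesic surface. A surface is \emph{null} if its normal is null.

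We say that $V$ is \emph{singular along} a smooth connected surface $\Sigma$ in a ball $B$ if $V$ continues analytically along every path in $B\setminus\Sigma$, but does not extend holomorphically to any point of $\Sigma$. Poles, branching and essential singularities are all allowed.

In polar coordinates about a point the metric is $\dd r^2+S^2\dd\omega^2$, where $S=r$ or $\sin r$, and $\omega$ lies on the complex unit 2-sphere. Put $u=S'/S$, so that $u=1/r$ or $\cot r$.

\begin{Theorem}\label{main}
Let $V$ be a strongly superintegrable potential on $M$ that is singular along a surface $\Sigma$ not contained in a plane. Then one of the following holds.
\begin{enumerate}\itemsep=0pt
\item[$1)$] $\Sigma$ lies in a light cone, and in polar coordinates about its vertex $V=ku+U(\omega)/S^2$. Here $U$ has at least $3$ linearly independent $2$nd order symmetries on the $2$-sphere, and
\begin{equation}\label{Ueq}
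\nabla Y\cdot\nabla U-2YU={\rm const}
\end{equation}
for some nonzero linear function $Y(\omega)$.
\item[$2)$] $M$ is flat and, in suitable coordinates, $\cH$ is a multiple of \eqref{rat}.
\item[$3)$] $M$ is the sphere and, in suitable coordinates, $\cH$ is a multiple of \eqref{hyp}.
\end{enumerate}
\end{Theorem}

\subsection{The Kepler problem centered on a null curve}

Let $e(t)$ be a curve in $M$, possibly constant. Let $n(t)$ be a null tangent vector at $e(t)$ such that $e'\in\C n$ and $n'\cdot n'=1$. Every null curve that is not a geodesic carries such an $n$ near a generic point. We have $n\cdot n'=n'\cdot n''=0$ and $n\cdot n''=-1$. On the sphere $e$ is orthogonal to $n$, $n'$ and $n''$. Define $t(x)$, $\rho$ and $\sigma$ by
\[
n\cdot(x-e)=0,\qquad \rho=n'\cdot(x-e),\qquad \sigma=n''\cdot(x-e).
\]
Where $\rho\ne0$ the function $t$ is well defined, $\nabla t=-n/\rho$, and
\begin{equation}\label{frame}
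x=\epsilon e+\rho n'-\sigma n.
\end{equation}
Here $\epsilon=1$ in flat space, while $\epsilon=e\cdot x$ and $\epsilon^2+\rho^2=1$ on the sphere. Put $V_e=\epsilon/\rho$. This is $1/d$ or $\cot d$, where $d$ is a critical value of the distance from $x$ to the curve. For constant $e$ it is the Kepler potential.

\begin{Theorem}\label{kepler}
For $\cH=p\cdot p+kV_e$ the bivector
\[
\tilde L=x\wedge p+\mu\, e\wedge n,\qquad \mu=\frac{k}{2\rho\,(n\cdot p)},
\]
is conserved. Hence $\cH$ has $5$ functionally independent integrals rational in the momenta.
\end{Theorem}

\begin{proof}
In flat space $\nabla\rho=n'+\sigma\nabla t=(x-e)/\rho$. On the sphere $\nabla\epsilon=e-\epsilon x$, because $e'\cdot x=0$. In both cases $\nabla V_e=(e-\epsilon x)/\rho^3$. Therefore $\dot L=-k\rho^{-3}x\wedge e$ and $n\cdot\dot p=0$. With $m=n\cdot p$ and $\dot x=2p$ we get
\[
\dot t=-2m/\rho,\qquad \dot m=(n'\cdot p)\,\dot t,\qquad \dot\rho=2n'\cdot p+\sigma\dot t .
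\]
So the derivative of $\rho m$ is $-2\sigma m^2/\rho$, which gives $\dot\mu=k\sigma/\rho^3$. Also $\mu\dot t=-k/\rho^2$. Since $e'\wedge n=0$, the derivative of $\mu\,e\wedge n$ is
\[
k\rho^{-3}\,e\wedge(\sigma n-\rho n')=k\rho^{-3}\,x\wedge e
\]
by \eqref{frame}. This cancels $\dot L$. For large $p$ the leading part of $\tilde L$ is $L$, which has 5 independent components.
\end{proof}

\subsection{Singular surfaces}

\begin{Lemma}\label{char}
If $V$ is singular along $\Sigma$, then the normal $\nu$ of $\Sigma$ is an eigenvector of every $K$ compatible with $V$.
\end{Lemma}

\begin{proof}
The principal symbol of \eqref{BD} is $\nu\wedge K\nu$. Suppose it is nonzero at a point of $\Sigma=\{\zeta=0\}$. Then one component of \eqref{BD} is a linear scalar equation for which the nearby surfaces $\zeta=\delta$ are noncharacteristic. For small $\delta\neq0$ the Cauchy data of $V$ on such a surface are holomorphic in a polydisc of fixed size. The domain given by the linear Cauchy--Kovalevskaya theorem does not depend on the data, so $V$ extends across $\Sigma$. (This is Zerner's argument \cite{Z}.)
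\end{proof}

\begin{Lemma}\label{billiard}
Under the hypotheses of Theorem~{\rm\ref{main}}, $\Sigma$ is null.
\end{Lemma}

\begin{proof}
Suppose not. By Lemma~\ref{char} every compatible $K$ is unchanged when $p$ is reflected in $\Sigma$, so it is an integral of the billiard in $\Sigma$. As $\Sigma$ is not planar, it has a non-null point with a unit tangent vector $v$ such that ${\rm II}(v,v)\ne0$.

Consider unit vectors near $v$, based on $\Sigma$, with small normal component $\delta$. The geodesic through such a vector has exactly one further nearby intersection with $\Sigma$, at distance $2\delta/{\rm II}+O\big(\delta^2\big)$. After reflection there, the normal component is $\delta+O\big(\delta^2\big)$. The billiard map is thus holomorphic, and it is the identity for $\delta=0$. Its $j$th iterate moves the base point by $2j\delta/{\rm II}+O\big(\delta^2\big)$. Given $N$, the first $2N$ base points are therefore distinct for all small $\delta\ne0$. They yield at least $N$ distinct geodesics on which all compatible $K$ take the same values, and this happens for an open set of initial geodesics.

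By strong superintegrability, four of the $K$ define a dominant polynomial map from the 4-dimensional variety of unit speed geodesics to $\C^4$. Its generic fiber has a fixed finite cardinality, which is a contradiction.
\end{proof}

To describe null surfaces we use the minitwistor picture of $M$ \cite{H}, in which a point $x$ is a curve $\tau=x(t)$. In flat space
\[
x(t)=X+Yt+\tfrac12Zt^2,\qquad \dd s^2=\dd Y^2-2\,\dd X\,\dd Z .
\]
On the sphere ${\rm SL}(2,\C)$, with $\dd s^2=\det\dd x$, the function $x(t)$ is the M\"obius map defined by $x$. In both cases the null planes are the sets $\{x\colon x(t)=\tau\}$. The null covectors at $x$ are the multiples of the differentials $\dd x(t)$, taken at fixed $t$. For a Killing tensor $K$ we shall see that
\[
K\big(\dd x(t),\dd x(t)\big)=f(t,\tau,s),\qquad \tau=x(t),\quad s=x'(t),
\]
for a polynomial $f$. We call $f$ the \emph{symbol} of $K$. It determines $K$ modulo the metric.

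A null surface is ruled by null geodesics, and along each of them it is tangent to a fixed null plane. If it is not planar, it is the envelope of a 1-parameter family of null planes. Planes with the same $t$ are disjoint, and on the sphere so are planes with the same $\tau$. Hence the family is $\tau=h(t)$, with $h'\ne0$ on the sphere, and the surface is
\[
\Sigma_h=\{x\colon x(t)=h(t),\ x'(t)=h'(t)\ \text{for some }t\}.
\]
Let $e(t)$ be the point of $M$ that agrees with $h$ to second order at $t$. Then $e'$ is a multiple of the null vector $n$ normal to the plane $x(t)=h(t)$, and $\Sigma_h$ is swept out by the lines $e+\C n$. This is the Weierstrass representation of null curves; for the sphere see \cite{Br}. The surface is a light cone exactly when $h$ is itself a point of $M$.

The covector $\dd x(t)$ is an eigenvector of $K$ if and only if $f(t,x(t),x'(t))$ has a double zero at $t$. The derivative of this function is $f_t+sf_\tau+x''f_s$, and $x''(t)$ is arbitrary along a ruling of $\Sigma_h$. So the normal of $\Sigma_h$ is everywhere an eigenvector if and only if
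\begin{equation}\label{tang}
f(t,h,h')=f_s(t,h,h')=0\qquad\text{for all }t.
\end{equation}
Let $\cT(h)$ be the space of Killing tensors, modulo the metric, that satisfy \eqref{tang}. The two lemmas show that in Theorem~\ref{main}
\begin{equation}\label{incl}
\Sigma\subset\Sigma_h,\qquad \cK(V)\subset\cT(h),\qquad \dim\cT(h)\ge4 .
\end{equation}
There is a converse to Lemma~\ref{char}.

\begin{Corollary}\label{poly}
Every $K\in\cT(h)$ is compatible with every branch of $V_e$. For the potential $kV_e$ the symmetry is $K(L,L)+W$, where
\[
W=\frac k\rho\,\frac{K(x\wedge p,\,e\wedge n)}{n\cdot p}
\]
does not depend on $p$.
\end{Corollary}

\begin{proof}
Let $\Pi$ be the span of $e$, $n$, $n'$. The eigenvector condition at $y=e+\lambda n$ reads $K(e\wedge n,y\wedge n)=K(e\wedge n,y\wedge n')=0$. Since $\lambda$ is arbitrary, $K\big(e\wedge n,\Lambda^2\Pi\big)=0$. Hence the integral $K\big(\tilde L,\tilde L\big)$ equals $K(L,L)+2\mu K(L,e\wedge n)$. Now $x\in\Pi$, and $p\in\Pi$ when $n\cdot p=0$. So the linear function $K(x\wedge p,e\wedge n)$ of $p$ is a multiple of $n\cdot p$.
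\end{proof}

\section{Euclidean space}\label{s4}

The free Hamiltonian is $p_Y^2-2p_Xp_Z$, and the rotations are
\[
J_+=Yp_X+Zp_Y,\qquad J_0=Xp_X-Zp_Z,\qquad J_-=Xp_Y+Yp_Z .
\]
On $\dd x(t)$ the momenta take the values $\big(1,t,\frac12t^2\big)$, and $J_+$, $J_0$, $J_-$ take the values $s$, $\tau-ts$, $t\tau-\frac12t^2s$. Their products span the 19-dimensional space of symbols
\begin{equation}\label{fflat}
f=qs^2-q's\tau+\big(\tfrac13q''+\gamma\big)\tau^2+bs-\big(\tfrac12b'+v\big)\tau+a .
\end{equation}
Here $q$, $b$, $a$ are polynomials in $t$ of degree at most 4, $v$ has degree at most 2, and $\gamma$ is constant. Rotations act by M\"obius maps of $t$, under which $h$ transforms as a vector field. Translations add quadratic polynomials to $h$.

\subsection{The admissible surfaces}

\begin{Lemma}\label{flatcurves}
If $\dim\cT(h)\ge4$, then up to isometry $h=0$ or $h=-t^3/6$. In the second case $\dim\cT(h)\le5$.
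\end{Lemma}

\begin{proof}
The condition $f_s=0$ is
\begin{equation}\label{ode}
2qh'-q'h+b=0 .
\end{equation}
Let $\cT_0$ be the subspace on which $q=0$. There $b=0$ and $\gamma h^2-vh+a=0$.

Suppose $h$ is not rational. Then $\gamma$ is injective on $\cT_0$. Also any two polynomials $q$ that occur are proportional, since otherwise we could eliminate $h'$ from \eqref{ode} and solve for $h$. So $\dim\cT(h)\le2$.

Now let $h$ be rational, with $d$ poles counted with multiplicity. After a rotation, none is at infinity. If $d=0$, a translation gives $h=0$. Let $d\ge1$. On $\cT_0$ we must have $\gamma=0$, and $v$ is divisible by the denominator of $h$. Thus $\dim\cT_0\le\max(0,3-d)$. If $h\sim t^{-k}$ at a pole and $q\sim t^m$, then $2qh'-q'h\sim-(2k+m)t^{m-k-1}$, so $m\ge k+1$. The polynomials $q$ therefore span a space of dimension at most $\max(0,4-d)$. It follows that $d=1$ and $\dim\cT(h)\le5$. Moving the pole to infinity makes $h$ a cubic polynomial. A translation and a rotation $t\mapsto\lambda t$ normalize it.
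\end{proof}

\subsection{The symmetries}

Let $h=-t^3/6$, and put $P=\tau+t^3/6$ and $P'=s+t^2/2$. The following Killing tensors visibly satisfy \eqref{tang}, so they are a basis of $\cT(h)$:
\begin{alignat*}{3}
&K_1=p_XJ_0+p_YJ_++\tfrac13p_Yp_Z,\qquad&& f_1=P,&\\
&K_2=p_XJ_-+p_ZJ_++\tfrac23p_Z^2,&& f_2=tP,&\\
&K_3=(J_++p_Z)^2,&& f_3=P'^2,&\\
&K_4=-J_+J_0-\tfrac13p_ZJ_0-\tfrac43p_YJ_-,\qquad&& f_4=tP'^2-PP'-t^2P,&\\
&K_5=J_0^2-\tfrac83p_ZJ_-,&& f_5=(tP'-P)^2-\tfrac23t^3P.&
\end{alignat*}

The branches of $t(x)$ are the roots $y_1$, $y_2$, $y_3$ of the cubic
\[
P(t)=X+Yt+\tfrac12Zt^2+\tfrac16t^3 .
\]
The branches of $V_e$ are $V_k=1/P'(y_k)=6/\big((y_k-y_i)(y_k-y_j)\big)$. We have $\dd y_i=-\dd x(y_i)/P'(y_i)$ and $\dd x(t)\cdot\dd x(t')=-\frac12(t-t')^2$. Hence $\dd y_i\cdot\dd y_i=0$ and $\dd y_i\cdot\dd y_j=3V_k$. The free Hamiltonian is thus 36 times the kinetic part of \eqref{rat}.

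By Corollary~\ref{poly} and linearity, $\cT(h)\subset\cK(V)$ for $V=\sum c_kV_k$. If $c_i\ne c_j$, then $V$ is singular along $y_i=y_j$, and equality holds by Lemma~\ref{char}. This proves part 1) of Theorem~\ref{new} for \eqref{rat}.

At a fixed point with distinct roots, $f_1$ and $f_2$ are independent polynomials in $t$ that vanish at the roots. The values of $f_3$, $f_4$, $f_5$ at $y_i$ are $P'(y_i)^2\big(1,y_i,y_i^2\big)$. So the symmetries are FLI. On the covector $m\,\dd x(t)$ we have $K_j=m^2f_j$. From $K_1,\dots,K_4$ we recover $t$, $m^2P$, $m^2P'^2$ and $m^2PP'$. These four tensors are therefore functionally independent on the zero set of the free Hamiltonian, and part 2) follows.

\subsection{The potentials}

At each point, the equations \eqref{BD} for $K$ in a space $\cF$ form a linear system for the 9 first and second derivatives of $V$. We call its rank at a generic point the \emph{rank of $\cF$}. The rank cannot increase when the point or $\cF$ is specialized.

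\begin{Lemma}\label{rank}
Every $4$-dimensional subspace $\cF\subset\cT\big({-}t^3/6\big)$ has rank at least $6$.
\end{Lemma}

\begin{proof}
The Killing vector $\cJ=J_++p_Z$ generates the isometries $P(t)\mapsto P(t+\lambda)$. Up to sign it acts on $\cT(h)$ by the nilpotent map
\[
f_5\mapsto2f_4,\qquad f_4\mapsto f_3-2f_2,\qquad f_2\mapsto f_1,\qquad f_1,f_3\mapsto0 .
\]
As $\lambda\to\infty$ the translates of $\cF$ tend to an invariant hyperplane. Such a hyperplane contains the image of the nilpotent map. It therefore suffices to show that $K_4$, $K_3-2K_2$ and $K_1$ give 6 independent equations at the origin. There $K_4$ gives $V_Y=V_Z=0$. Given these, the other two yield
\begin{alignat*}{3}
&K_3-2K_2\colon\quad&& V_{ZZ}=0,\qquad V_{YZ}=-6V_X,&\\
&K_1\colon&& V_{ZZ}=0,\qquad V_{YZ}=9V_X,\qquad V_{XZ}+V_{YY}=0.&
\end{alignat*}
The rank is 6.
\end{proof}

At a generic point the linear system has three evident solutions. Two are the derivatives of $V_1$ and $V_2$, whose gradients are independent. The third is $\nabla V=0$, $\Hess V=g$. By Lemma~\ref{rank} they span all solutions. So for any $V$ compatible with $\cF$, the gradient $\nabla V$ is a combination of $\nabla V_1$ and $\nabla V_2$, and it determines $\Hess V$ up to a multiple of $g$.

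Since $V_1$ and $V_2$ are invariant under $\cJ$, so is $V$. Differentiating $\cJ\cdot\nabla V=0$ expresses $\Hess V(\cJ,\cdot)$ through $\nabla V$, and this fixes the multiple of $g$. Thus $\nabla V$ satisfies a closed linear first order system, and is determined by its value at one point. That value lies in a 2-plane. Hence $V$ is a linear combination of $V_1$, $V_2$ and $1$, which is part 3).

With \eqref{incl} and Lemma~\ref{flatcurves}, this also proves Theorem~\ref{main} in flat space when $\Sigma$ is not part of a light cone.

\section{The complex 3-sphere}\label{s5}

A Killing vector takes the value $v(\tau)-s\,w(t)$ on $\dd x(t)$, where $v$ and $w$ are quadratic polynomials. The symbols therefore form the 19-dimensional space
\[
f=a(t)s^2-2b(t,\tau)s+c(\tau),
\]
where $a$ and $c$ have degree at most 4 and $b$ has degree at most 2 in each variable. Conditions \eqref{tang} say that, along the graph $\Gamma$ of $h$,
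\begin{equation}\label{sph}
b=ah',\qquad c=ah'^2 .
\end{equation}
Isometries act by independent M\"obius maps of $t$ and $\tau$. The isometry $x\mapsto x^{-1}$ exchanges the two variables.

\begin{Lemma}\label{sphcurves}
If $\dim\cT(h)\ge4$, then up to isometry $h=t$ or $h=t^2$.
\end{Lemma}

\begin{proof}
If $\Gamma$ lies on an algebraic curve of bidegree $(1,1)$, $(1,2)$ or $(2,1)$, we obtain one of these normal forms. Suppose it does not. The solutions with $a=0$ have $c=0$ and $b|_\Gamma=0$. They form a space of dimension at most 1, so the polynomials $a$ that occur span a space of dimension $\delta\ge3$.

By \eqref{sph}, the ratios of the polynomials $a$ equal the ratios of the corresponding polynomials $c$ on $\Gamma$. By L\"uroth's theorem they generate a field $\C(w)$, contained in both $\C(t)$ and $\C(\tau)$. The map from the $t$-line to $\mathbb P^{\delta-1}$ given by the $a$ has degree at most 4, and its image has degree at least $\delta-1$. Hence $(\delta-1)[\C(t):\C(w)]\le4$, and the same holds for $\tau$. If either index were 1, then $\Gamma$ would have one of the excluded bidegrees. So both indices are 2, and $\delta=3$.

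In coordinates where $w=t^2$, the polynomials $a$ are then all the even quartics. In invariant terms, the differentials $\dd t^2/a$ are exactly the differentials $\dd w^2/(RA)$. Here $A$ is an arbitrary quadratic, and the quadratic $R$ vanishes at the two branch values of $t\mapsto w$. The same description holds for $\dd\tau^2/c$, and $\dd\tau^2/c=\dd t^2/a$ by \eqref{sph}. So the two double covers have the same branch values, and $\C(t)=\C(\tau)$. Then $\Gamma$ has bidegree $(1,1)$, a contradiction.
\end{proof}

For $h=t^2$, equations \eqref{sph} force $a$ to be even. A basis of $\cT(h)$ is
\begin{gather*}
f_1=\big(\tau-t^2\big)s,\qquad f_2=\tau\big(\tau-t^2\big)s,\\
f_3=s^2-4ts+4\tau,\qquad f_4=(ts-2\tau)^2,\qquad f_5=t^4s^2-4t\tau^2s+4\tau^3 .
\end{gather*}
The equation $x(t)=t^2$ is a cubic. In terms of its roots,
\[
x(t)-t^2=-\frac{(t-t_1)(t-t_2)(t-t_3)}{t-t_1-t_2-t_3},\qquad
x'(t_k)-2t_k=\frac{(t_k-t_i)(t_k-t_j)}{t_i+t_j}.
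\]
The M\"obius map $e(t_k)^{-1}x$ fixes $t_k$ with multiplier $\lambda=x'(t_k)/(2t_k)$. Its half trace is $\epsilon=\frac12\big(\lambda^{1/2}+\lambda^{-1/2}\big)$, so $V_e=\pm\ii(\lambda+1)/(\lambda-1)$. Up to a constant factor and an additive constant, this is
\[
V_k=\frac{\lambda}{\lambda-1}=\frac{(t_k+t_i)(t_k+t_j)}{(t_k-t_i)(t_k-t_j)} .
\]
The inner product $\dd x(t)\cdot\dd x(t')$ is a constant multiple of $(x(t)-x(t'))^2$. It follows that $\dd t_i\cdot\dd t_i=0$, and that $\dd t_i\cdot\dd t_j$ is a fixed multiple of $(t_i+t_j)^2V_k$. The substitution $t_i={\rm e}^{2y_i}$ now gives \eqref{hyp}. Part 1) of Theorem~\ref{new} follows from Corollary~\ref{poly} and Lemma~\ref{char}, as before.

At a generic point, $f_1$ and $f_2$ are independent and vanish at the roots. The values of $f_3$, $f_4$, $f_5$ at $t_i$ are $(x'(t_i)-2t_i)^2\big(1,t_i^2,t_i^4\big)$. So the symmetries are FLI. Moreover $f_2/f_1=\tau$ and $(\tau f_3-f_4)/f_1=s$, while $f_3/f_1$ depends on $t$. Hence four of the tensors are functionally independent on the zero set of the free Hamiltonian. This proves part 2).

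For part 3) we contract to flat space. About a generic point of the null curve $e$ choose coordinates in which
\[
\dd s^2=\frac{\dd Y^2-2\,\dd X\,\dd Z}{\big(1+\frac14(Y^2-2XZ)\big)^2}.
\]
After a rotation and a change of parameter, the curve is $\big({-}\frac16t^3+O\big(t^4\big),\frac12t^2+O\big(t^3\big),-t\big)$. Pull everything back by $(X,Y,Z)\mapsto\big(\delta^3X,\delta^2Y,\delta Z\big)$ and divide the metric by $\delta^4$. As $\delta\to0$ the metric and its space of Killing tensors tend to those of flat space. The curve tends to $\big({-}\frac16t^3,\frac12t^2,-t\big)$, which is the curve $e$ for $h=-t^3/6$.

The eigenvector condition passes to the limit. So a 4-dimensional subspace $\cF\subset\cT\big(t^2\big)$ tends, along a subsequence, to a 4-dimensional subspace of the flat space $\cT\big({-}t^3/6\big)$. By Lemma~\ref{rank}, $\cF$ has rank at least 6. The functions $V_1$, $V_2$ have independent gradients and are invariant under the Killing vector $\sum\partial_{y_i}$. The argument that follows Lemma~\ref{rank} now applies unchanged.

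This completes the proof of Theorem~\ref{new}. It also proves Theorem~\ref{main} on the sphere when $\Sigma$ is not part of a light cone.

\section{Light cones}\label{s6}

It remains to treat $h=0$ in flat space and $h=t$ on the sphere. In both cases $\dim\cT(h)=9$, by \eqref{fflat} and \eqref{sph}. By Lemma~\ref{char} this space contains the Killing tensors of the Kepler problem, so it consists of the tensors
\[
K=p_r\,\nabla Y\cdot p_\omega-uY|p_\omega|^2+q .
\]
Here $\nabla$ refers to the 2-sphere, the linear function $Y(\omega)$ selects a component of the Runge--Lenz vector, and $q$ is a quadratic form in the angular momenta. We regard $q$ as an endomorphism of the tangent planes of the 2-sphere.

Write $V=\Phi/S^2$, and note that $1/S^2=u^2+\kappa$, where $\kappa=0$ or $1$ is the curvature. The equation $\dd W=K\,\dd V$ reads
\begin{equation}\label{W}
W_u=-\tfrac12\nabla Y\cdot\nabla\Phi,\qquad \nabla W=-\tfrac12V_u\nabla Y+(q-uY)\nabla\Phi .
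\end{equation}
Since $\Hess Y=-Yg$, cross differentiation gives
\begin{equation}\label{cross}
(\Hess\Phi-V_{uu})\nabla Y=3Y\nabla\Phi-2(q-uY)\nabla\Phi_u .
\end{equation}
Let $m$ be the dimension of the space of functions $Y$ that occur in $\cK(V)$. Strong superintegrability gives $m\ge1$. We claim that $\nabla\Phi_u=0$.

If $m\le2$, then $\cK(V)$ contains a pencil of forms $q$ with $Y=0$. Some member has rank at least 2, and is then invertible on a generic tangent plane. For this member \eqref{cross} gives the claim.

If $m=3$, fix $\omega$ and choose $Y$ with $Y(\omega)=1$ and $\nabla Y(\omega)=0$. Then \eqref{cross} is an ordinary differential equation in $u$, whose solution is $(u-q)^{-3/2}$ applied to a fixed vector. So $\nabla\Phi$ continues to large $u$, where $\nabla\Phi=u^{-3/2}\nabla\psi+O\big(u^{-5/2}\big)$ for some $\psi(\omega)$, and it vanishes identically if $\nabla\psi=0$. Next use the functions $Y$ that vanish at $\omega$. The trace-free part of \eqref{cross} shows that $\Hess\psi$ is a multiple of the metric. Thus $\psi$ is linear up to a constant, and $\frac12\nabla\Delta\psi=-\nabla\psi$. The coefficient of $u^{-3/2}$ in the gradient of the trace gives instead $\frac12\nabla\Delta\psi=-\frac14\nabla\psi$. Hence $\nabla\Phi=0$, and the claim holds.

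Thus $V=F(u)+U(\omega)/S^2$. For $Y\ne0$, equation \eqref{cross} shows that $F''$ is constant. After adding a constant to $U$ we may take $F=ku$. Then \eqref{cross} becomes \eqref{Ueq}, and \eqref{W} shows that $q\nabla U$ is closed. So $\cK(V)$ is the direct sum of the $m$-dimensional space of solutions $Y$ of \eqref{Ueq} and the space of forms $q$ compatible with $U$.

If $m=1$, the second summand has dimension at least 3, as required. Let $m\ge2$. On flat 3-space, \eqref{Ueq} says that the derivative of $U/r^2$ along the constant vector defined by $Y$ is a multiple of $r^{-3}$. When this holds for two independent vectors, equality of mixed derivatives makes both multiples zero. Then $U=\alpha/\ell(\omega)^2$ with $\ell$ linear, and this potential has at least 3 symmetries on the 2-sphere \cite{KKPM}. Theorem~\ref{main} is proved.\hfill$\square$

\begin{Remark}
The potentials $U$ with 3 symmetries are listed in \cite{KKPM}. Put $w=\omega_1+\ii\omega_2$ and $\bar w=\omega_1-\ii\omega_2$. Up to rotation, those that satisfy \eqref{Ueq} are
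\begin{gather*}
\frac\alpha{\omega_1^2}+\frac\beta{\omega_2^2},\qquad
\frac\alpha{\omega_2^2}+\frac{\beta\omega_1}{\omega_2^2\sqrt{w\bar w}},\qquad
\frac\alpha{w^2}+\frac{\beta\bar w}{w^3},\\
\frac\alpha{w^2}+\frac\beta{w\sqrt{w\bar w}},\qquad
\frac\alpha{w^2}+\frac\beta{\omega_3^2},\qquad
\frac\alpha{w^2}+\frac{\beta\omega_3}{w^3}.
\end{gather*}
We claim no novelty for these Coulomb systems; compare \cite{EM,Ev}.
\end{Remark}

\section{Conclusions}\label{s7}

A complete list of 2nd order superintegrable systems in 3 dimensions cannot be obtained from the 3- and 4-parameter families together with the functionally linearly dependent systems. It must include \eqref{rat} and \eqref{hyp}. If all geometries are admitted, it must also include systems such as \eqref{nc1} and \eqref{nc2}, which no St\"ackel transform relates to a space of constant curvature.

Theorem~\ref{main} shows that, on spaces of constant curvature, curved singular surfaces produce nothing further. It does not finish the classification. We have not treated potentials that are entire or are singular only along planes, nor systems that are superintegrable without being strongly so. Nor have we treated conformally flat systems that might fail to be St\"ackel equivalent to one of constant curvature.

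All the examples of Section~\ref{s2} have a 1st order symmetry, as do the systems of \cite{BKM}. We do not know whether every 3-dimensional 2nd order superintegrable system that is not a restriction of a 3- or 4-parameter family has one. If so, the rest of the classification would reduce to a problem in two variables.

\end{document}
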